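\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hk}{\mathbin{\lrcorner}}

\begin{document}

\title[$\G_2$-manifolds with parallel torsion]
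{A short classification of $\G_2$-manifolds with parallel torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 53C27, 53C29}
\keywords{Cocalibrated $\G_2$-structures, parallel torsion, Bianchi identity}

\begin{abstract}
We give a short proof of Friedrich's classification of cocalibrated
$\G_2$-manifolds whose characteristic connection has parallel torsion and
non-abelian holonomy. Such a torsion form is equivalent to a symmetric
endomorphism $B$ of the tangent space, and the Bianchi identity is equivalent
to the matrix equation $4\,\Ric=(\tr B)^2-B^2$. The classification, including
its homogeneous cases, is read off from the eigenvalues of $B$.
\end{abstract}
\maketitle

\section{Parallel torsion and the Bianchi identity}\noindent
Let $\nabla=\nabla^g+\frac12\T$ be a metric connection whose torsion is a
$\nabla$-parallel $3$-form $\T$, and let $\h$ be its holonomy algebra. We
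identify $2$-forms with skew-symmetric endomorphisms by
$\theta(U,V)=g(\theta U,V)$. The curvature
$R(U,V,W,Z)=g(R(U,V)W,Z)$ of $\nabla$ is pair-symmetric (see \cite{FI}), so it
lies in $\Sym^2\h$. At each point we can therefore write the curvature and its
Ricci endomorphism as
\[
R=\sum_\nu r_\nu\,\theta_\nu\otimes\theta_\nu,\qquad
\Ric=\Ric(R)=\sum_\nu r_\nu\,\theta_\nu\circ\theta_\nu,\qquad
\theta_\nu\in\h .
\]
The first Bianchi identity says that $R(U,V,W,Z)$ and $g(\T(U,V),\T(W,Z))$ have
the same cyclic sum over $U,V,W$. Equivalently,
\begin{equation}\label{bianchi}
\sum_\nu r_\nu\,\theta_\nu\wedge\theta_\nu
=\sum_i(e_i\hk\T)\wedge(e_i\hk\T).
\end{equation}

Friedrich \cite{Fr} classified the cocalibrated $\G_2$-manifolds whose
characteristic connection is of this kind, for each of the eight non-abelian
proper subalgebras $\h\subset\g_2$. His proof rests on coordinate computations
of invariant torsion forms and curvature operators, one algebra at a time, and
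on results of \cite{AFS,CS,FK}. Moroianu and Semmelmann \cite{MS} obtained a
local classification without assuming that the structure is cocalibrated or
that $\h$ is non-abelian. They use the submersion theory of \cite{CMS,MSch},
and they do not determine which naturally reductive spaces occur.

The purpose of this paper is to prove Friedrich's classification without these
computations and structure theorems. We replace $\T$ by a symmetric
$7\times7$ matrix $B$ and show that \eqref{bianchi} is \emph{equivalent} to
$4\,\Ric=(\tr B)^2-B^2$. Schur's lemma, applied to $B$, gives the possible
torsion forms. The equation then gives the constraints on them, the curvature
components that we need, and the homogeneity in the rigid cases. The
classification consists of Theorems \ref{su3}, \ref{u2}, \ref{so4},
\ref{suc}, \ref{su2}, \ref{so3} and \ref{soir}. Besides standard facts, recalled
where they are needed, we quote two classification results, both also used in
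\cite{Fr}. One is Dynkin's list of subalgebras of $\g_2$. The other is a theorem
of Belgun and Moroianu, which serves only to name the base in
Theorem~\ref{u2}\,(1).

Several ingredients are known. The Clifford form of the Bianchi identity is due
to Kostant \cite{Kos} and is used in \cite{Fr} for the homogeneous cases. One
implication of Lemma~\ref{key} is a rewriting of the Ricci formula of \cite{FI};
see also \cite{Chr}. The description of $\G_2$-torsion by an endomorphism is
standard, see \cite{ACFH}. Quotients by a parallel vector field are used in both
\cite{Fr} and \cite{MS}, and the idea of the flat connection in
Section~\ref{sec:so4} is taken from \cite{MS}.

\section{The Lie algebra $\g_2$ and the action of $3$-forms on spinors}\noindent
Split $\R^7=H\oplus E$, where $H$ is spanned by $e_1,\dots,e_4$ and $E$ by
$\xi_i=e_{4+i}$, $i=1,2,3$. Let $\eta_i$ be dual to $\xi_i$. Whenever $i,j,k$
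appear together, they are a cyclic permutation of $1,2,3$. The group $\G_2$ is
the stabilizer of
\[
\varphi=\eta_{123}+\sum\eta_i\wedge\omega_i,\qquad
\omega_1=e_{13}-e_{24},\quad\omega_2=-e_{14}-e_{23},\quad
\omega_3=e_{12}+e_{34}.
\]
As endomorphisms of $H$, the $\omega_i$ are anticommuting complex structures
with $\omega_i\omega_j=-\omega_k$. The stabilizer of $E$ in $\G_2$ is $\SO(4)$,
and it induces all rotations of $E$. Its Lie algebra is
$\so(4)=\su(2)\oplus\su_c(2)$, where $\su(2)=\Lambda^2_-H$ and $\su_c(2)$ is
spanned by the forms $Q_i=\omega_i-2\eta_{jk}$. The stabilizer of $\xi_3$ is
$\SU(3)$. Up to conjugation, the non-abelian proper subalgebras of $\g_2$ are
the following (see \cite{Dyn}).
\[
\begin{array}{l|l}
\h&\text{irreducible summands of }\R^7\\ \hline
\su(3)&\C^3,\ \R\xi_3\\
\un(2)=\su(2)\oplus\R Q_3&H,\ \mathrm{Lin}(\xi_1,\xi_2),\ \R\xi_3\\
\su(2)&H,\ \R\xi_1,\ \R\xi_2,\ \R\xi_3\\
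\su_c(2),\quad\R\oplus\su_c(2),\quad\so(4)&H,\ E\\
\so(3)\subset\su(3)&\R^3,\ i\R^3,\ \R\xi_3\\
\so_{ir}(3)&\R^7
\end{array}
\]

\medskip\noindent{\bf The matrix of a $3$-form.}
Let $\Delta=\R^8$ be the spin module, with $U\cdot U=-|U|^2$. Clifford
multiplication identifies the even forms with $\mathrm{End}(\Delta)$, and it
identifies each of $\Lambda^3$ and $\Lambda^4$ with the traceless symmetric
endomorphisms. The group $\G_2$ fixes a unit spinor $\Psi$, and
\[
\Delta=\R\Psi\oplus\R^7\cdot\Psi,\qquad
\varphi(U,V,W)=-\langle U\cdot V\cdot W\cdot\Psi,\Psi\rangle .
\]
The $\Lambda^3_7$-component of a $3$-form is its off-diagonal block in this
splitting. Hence $\T\in\Lambda^3_1\oplus\Lambda^3_{27}$ if and only if
\[
\T\cdot\Psi=m\Psi,\qquad\T\cdot U\cdot\Psi=B(U)\cdot\Psi,\qquad m=-\tr B,
\]
for a symmetric endomorphism $B$ of $\R^7$. The map $\T\mapsto B$ is a
$\G_2$-equivariant isomorphism from $\Lambda^3_1\oplus\Lambda^3_{27}$ onto
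$\Sym^2\R^7$.

\begin{lem}\label{key}
A form $\T\in\Lambda^3_1\oplus\Lambda^3_{27}$ and a tensor $R\in\Sym^2\g_2$
satisfy \eqref{bianchi} if and only if
\begin{equation}\label{ric}
4\,\Ric(R)=m^2-B^2 .
\end{equation}
\end{lem}

\begin{proof}
For a $2$-form we have $\theta\cdot\theta=\theta\wedge\theta-|\theta|^2$. Two
distinct monomials of degree three commute if they share exactly one index and
anticommute otherwise, so
$\T\cdot\T=|\T|^2-\sum(e_i\hk\T)\wedge(e_i\hk\T)$. Thus \eqref{bianchi} holds
if and only if $C=\T\cdot\T+\sum r_\nu\,\theta_\nu\cdot\theta_\nu$ acts on
$\Delta$ as a scalar. For $\theta\in\g_2$ we have $\theta\cdot\Psi=0$, and
therefore
$\theta\cdot U\cdot\Psi=(\theta\cdot U-U\cdot\theta)\cdot\Psi=2\theta(U)\cdot\Psi$.
It follows that
\[
C\cdot\Psi=m^2\Psi,\qquad
C\cdot U\cdot\Psi=\big(B^2U+4\,\Ric(R)U\big)\cdot\Psi .\qedhere
\]
\end{proof}

\medskip\noindent{\bf A four-parameter family.}
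Each of the seven signed monomials of $\varphi$ is an isometry $\mu$ of $\Delta$
with $\langle\mu\Psi,\Psi\rangle=-1$, so $\mu\Psi=-\Psi$. It therefore acts on
$e_l\cdot\Psi$ by $-1$ if $e_l$ is one of its factors, and by $+1$ otherwise.
Consider
\begin{equation}\label{family}
\T=b\,\eta_{123}+\sum a_i\,\eta_i\wedge\omega_i,\qquad s=a_1+a_2+a_3 .
\end{equation}
Adding up signs, we find
\begin{equation}\label{eig}
m=-b-2s,\qquad B|_H=b,\qquad B\xi_i=m_i\xi_i,\quad m_i=-b+2s-4a_i,
\end{equation}
and \eqref{ric} becomes
\begin{equation}\label{ric2}
\Ric|_H=s(s+b),\qquad\Ric\,\xi_i=2(a_j+a_k)(b+2a_i)\,\xi_i .
\end{equation}

\begin{lem}\label{normal}
Let $\h$ be one of the first six algebras in the table, and let
$\T\in\Lambda^3_1\oplus\Lambda^3_{27}$ be $\h$-invariant. Then $\T$ has the form
\eqref{family}, after a rotation in $\SO(4)$ if $\h=\su(2)$. Moreover,
$a_1=a_2$ for $\un(2)$; $a_1=a_2$ and $a_3=b$ for $\su(3)$; and $a_1=a_2=a_3$ if
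$\su_c(2)\subset\h$.
\end{lem}

\begin{proof}
The eigenspaces of $B$ are invariant under $\su(2)$ or $\su_c(2)$. So $B$ is
scalar on $H$ and preserves $E$. For $\h=\su(2)$ we diagonalize $B|_E$ by
$\SO(4)$. For the other five algebras, $B$ is scalar on each summand in the
table. By \eqref{eig}, the family \eqref{family} realizes all values of
$(b,m_1,m_2,m_3)$, and the stated relations express the coincidences among these
eigenvalues.
\end{proof}

\section{The characteristic connection and its parallel fields}\noindent
A $\G_2$-structure $(M^7,g,\varphi)$ is cocalibrated, $d*\varphi=0$, if and only
if it is preserved by a metric connection $\nabla$ with torsion
$\T\in\Lambda^3_1\oplus\Lambda^3_{27}$. This \emph{characteristic connection} is
unique (see \cite{FI}). We call the structure \emph{admissible} if, in addition,
$\nabla\T=0$.

From now on $M$ is connected and admissible, and the holonomy group of $\nabla$
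is connected. The last condition holds on the universal covering. For
$\h=\su(3)$ or $\un(2)$ it means that the second parallel spinor exists globally,
as is assumed in \cite{Fr}. Thus $\h$-invariant tensors are global parallel
fields. By \emph{rescaling} we mean a homothety, possibly combined with
$\varphi\mapsto-\varphi$. This multiplies the coefficients of $\T$ by an
arbitrary non-zero number.

The number $m$ is constant and $B$ is parallel. A parallel vector field is
annihilated by $\h$, hence by $\Ric$. So Lemma~\ref{key} has the following
consequence.

\begin{prop}\label{par}
The tensor $\Ric$ is parallel, and $B^2\xi=m^2\xi$ for every parallel vector
field $\xi$.
\end{prop}

\begin{NB}\label{np}
If $\h=\g_2$ or $\so_{ir}(3)$, then $B$ is scalar. So $\T=a\varphi$, that is,
$M$ is nearly parallel. Whenever $\T=a\varphi\ne0$ we have $\Ric=12a^2$; hence
$\h\not\subset\su(3)$, and $\Psi$ spans the parallel spinors. For structures of
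type $\mathcal W_3$, that is, for $m=0$, the matrix $B$ is traceless and kills
all parallel vectors. If also $\h=\su(3)$, $\su(2)$ or $\so_{ir}(3)$, this forces
$\T=0$.
\end{NB}

We will use two standard tools. The first concerns homogeneous spaces (see
\cite[Chapters VI and X]{KN} and \cite{TV}).
\begin{enumerate}
\item[(H)] A complete, simply-connected manifold with $\nabla\T=0$ and
$\nabla R=0$ is naturally reductive. It is determined, together with its parallel
tensors, by the values of $\T$ and $R$ at one point. Conversely, if $\h$ is
semisimple, any $\h$-invariant pair $\T\in\Lambda^3$, $R\in\Sym^2\h$ satisfying
\eqref{bianchi} comes from such a space, whose holonomy algebra is the image
of~$R$.
\end{enumerate}
For the second, let $TM=\mathcal H\oplus\mathcal V$ be a parallel orthogonal
splitting, with $\mathcal V$ involutive and spanned by Killing fields. The
projection $\pi:M\to N$ to a local leaf space is a Riemannian submersion, and on
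$\mathcal H=\pi^*TN$ we have
\begin{equation}\label{sub}
\nabla_UZ=(\pi^*\nabla^{g_N})_UZ+\tfrac12\T(U^{\mathcal H},Z)^{\mathcal H}
+\T(U^{\mathcal V},Z)^{\mathcal H}.
\end{equation}
It suffices to check this for basic $Z$. For horizontal $U$ it is O'Neill's
formula. For vertical $U$, the first two terms on the right of
$\nabla_UZ=\nabla_ZU+[U,Z]+\T(U,Z)$ are vertical.

\section{$\G_2$-manifolds with holonomy $\su(3)$ or $\un(2)$}
\label{sec:su3}\noindent
Put $\xi=\xi_3$, $\eta=\eta_3$ and
\[
\Omega_1=\omega_3,\quad\Omega_2=\eta_{12},\quad\F=\Omega_1+\Omega_2,\quad
\Sigma=\eta_1\wedge\omega_1+\eta_2\wedge\omega_2 .
\]
Then $\varphi=\eta\wedge\F+\Sigma$. Here $\F$ is a parallel complex structure on
$\xi^\perp$, and $\Sigma$ is the real part of a parallel $(3,0)$-form $\sigma$.
By Lemma~\ref{normal}, with $\beta=a_1=a_2$ and $a=a_3$,
\begin{equation}\label{Tu2}
\T=\beta\,\Sigma+\eta\wedge\omega,\qquad\omega=a\Omega_1+b\Omega_2,
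\end{equation}
and $a=b$ if $\h=\su(3)$. Let $t=\langle\omega,\F\rangle=2a+b$. The eigenvalues
of $\T$ on the parallel spinors $\Psi$ and $\xi\cdot\Psi$ are
\[
m=-t-4\beta,\qquad m_3=-t+4\beta .
\]
By Proposition~\ref{par} they are equal ($\beta=0$) or opposite ($t=0$).

Since $\nabla\xi=0$, the field $\xi$ is Killing and $d\eta=\xi\hk\T=\omega$. Let
$N^6$ be its local orbit space. By \eqref{sub},
$\nabla_\xi=\mathcal L_\xi+\omega$ on $\xi^\perp$, so the parallel tensors
annihilated by $\omega\in\un(3)$ descend to $N$. Now $\omega$ acts on $\sigma$ by
$-it$, and $\beta t=0$. Hence $\F$, $\omega$ and $\beta\Sigma$ descend, and so do
$\Omega_1,\Omega_2$ if $\h\subset\un(2)$. By \eqref{sub} again, they are parallel
for the metric connection $\nabla^N$ with torsion $\beta\Sigma$, and
\begin{equation}\label{circle}
\nabla\xi=0,\qquad\nabla|_{\xi^\perp}=\pi^*\nabla^N+\eta\otimes\omega,\qquad
R=R^N+\omega\otimes\omega .
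\end{equation}

This construction can be reversed. Let $\nabla^N$ be a Hermitian connection on an
almost Hermitian manifold $(N^6,\F)$ with parallel skew-symmetric torsion $\T_0$.
Let $\omega$ be a parallel $(1,1)$-form annihilating $\T_0$. On a principal
circle or $\R$-bundle with connection form $\eta$ and $d\eta=\omega$, take the
metric $g_N+\eta^2$ and define $\nabla$ by \eqref{circle}. For basic $U,V$ its
torsion is $\T(U,V)=\T_0(U,V)+\omega(U,V)\xi$ and $\T(\xi,U)=\omega U$. So
$\T=\T_0+\eta\wedge\omega$, and $\T,\eta,\F$ are parallel. Suppose that $\sigma$
is a normalized $\nabla$-parallel $(3,0)$-form with
$\T_0\in\R\,\mathrm{Re}\,\sigma$. Then $\varphi=\eta\wedge\F+\mathrm{Re}\,\sigma$
is admissible: after diagonalizing $\omega$ by $\SU(3)$, the form $\T$ is a
combination of the monomials of $\varphi$, so $\Psi$ is an eigenspinor. It
remains to see when $\sigma$ exists.

\medskip\noindent{\bf The case $\beta\ne0$.}
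Here $t=0$, that is, $\omega=a(\Omega_1-2\Omega_2)$. An almost Hermitian
$6$-manifold has a Hermitian connection with non-zero skew-symmetric torsion of
type $(3,0)+(0,3)$ exactly if it is strictly nearly K\"ahler, and this torsion is
then parallel (see \cite{BM,FI}). So $N$ is strictly nearly K\"ahler. Conversely,
the torsion of such a manifold provides $\sigma$, which stays parallel on $M$
because $t=0$.

\medskip\noindent{\bf The case $\beta=0$.}
Here $N$ is K\"ahler, with Ricci form
$\rho=-\langle R^N(\cdot,\cdot),\F\rangle$. By \eqref{circle}, the line bundle
$\Lambda^{3,0}\xi^\perp$ is flat if and only if
\begin{equation}\label{rho}
\rho=t\,\omega .
\end{equation}
So \eqref{rho} is necessary for the existence of $\sigma$, and it is sufficient
if $M$ is simply-connected. We call $M$ \emph{regular} if $\xi$ generates a free
circle action, of period $L$, say. A form $\sigma$ is parallel if and only if it
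is horizontally parallel and $\mathcal L_\xi\sigma=it\sigma$. In the regular case
this means that $tL=2\pi n$ with $n\in\mathbb Z$, and that $\sigma$ is a parallel
section of $\Lambda^{3,0}N\otimes G_n$. Here $G_n$ is the associated line bundle
whose sections are the functions on $M$ with $\xi f=(2\pi in/L)f$.

\medskip
Let $\h=\su(3)$, so that $\omega=a\F$ and $t=3a$. If $\beta\ne0$, then $\omega=0$
and $\nabla^g\xi=0$. If $\beta=0$ and $\T\ne0$, we rescale to $a=2$. Recall that
a manifold of dimension $2q+1$ is Sasakian exactly if it fibres locally in this
way over a K\"ahler manifold $N$, with $d\eta=2\F$. Its Ricci tensor $\Ric^g$ is
then $\Ric^N-2$ on $\xi^\perp$ and $2q$ on $\xi$, and the connection with torsion
$\eta\wedge d\eta$ is globally defined. Since \eqref{rho} reads $\Ric^N=12$, we
have proved the following.

\begin{thm}\label{su3}
Let $\h=\su(3)$ and $\T\ne0$. Then one of the following holds.
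\begin{enumerate}
\item $m_3=m$, and $M$ is homothetic to a Sasakian manifold with
$\Ric^g=10g-4\eta\otimes\eta$.
\item $m_3=-m$, and $M$ is locally the product of a strictly nearly K\"ahler
$6$-manifold and $\R$. The splitting is global if $M$ is complete and
simply-connected.
\end{enumerate}
Conversely, all simply-connected Sasakian manifolds as in $(1)$ and all products
as in $(2)$ carry an admissible structure with $\h\subset\su(3)$.
\end{thm}

Let $\h=\un(2)$, with $M$ complete and regular. Then $N$ is complete, and
$\Omega_1,\Omega_2$ are parallel on it. If $\beta=0$, we apply de Rham's theorem
and \eqref{rho}. If $\beta\ne0$, we apply the theorem of Belgun and Moroianu
\cite{BM}: a complete strictly nearly K\"ahler $6$-manifold whose Hermitian
connection $\nabla^N$ has holonomy in $\U(2)\times\U(1)$ is one of the twistor
spaces $\mathbb{CP}^3$, $\mathbb F(1,2)$ with its standard nearly K\"ahler
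structure. On these spaces, $\Omega_1-2\Omega_2$ is the K\"ahler form of the
K\"ahler--Einstein metric. This gives the next result.

\begin{thm}\label{u2}
Let $\h=\un(2)$ and $\T\ne0$, and let $M$ be complete and regular. Then $M\to N$
is a principal circle bundle and a Riemannian submersion, the forms
$\Omega_1,\Omega_2$ are globally defined on $N$, and one of the following holds.
\begin{enumerate}
\item $m_3=-m\ne0$. The base is the nearly K\"ahler $\mathbb{CP}^3$ or
$\mathbb F(1,2)$, and $d\eta$ is a multiple of the K\"ahler form
$\Omega_1-2\Omega_2$.
\item $m_3=m=-t\ne0$. The base is K\"ahler with scalar curvature $2t^2>0$. Its
universal covering is the product of a K\"ahler--Einstein $4$-manifold and a
surface of constant curvature, with K\"ahler forms $\Omega_1,\Omega_2$. Moreover
$d\eta=\rho/t$, and $\Lambda^{3,0}N\otimes G_n$, $n=tL/2\pi$, has a non-zero
parallel section.
\item $m_3=m=0$. The base is K\"ahler and has a non-zero parallel $(3,0)$-form.
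Its universal covering is the product of a Ricci-flat K\"ahler $4$-manifold and
$\R^2$, with K\"ahler forms $\Omega_1,\Omega_2$. Moreover $d\eta$ is a multiple
of $\Omega_1-2\Omega_2$.
\end{enumerate}
Conversely, each such bundle carries an admissible structure with
$\h\subset\un(2)$, which is of type $\mathcal W_3$ in case $(3)$.
\end{thm}

\section{$\G_2$-manifolds with holonomy $\su_c(2)$, $\R\oplus\su_c(2)$ or
$\so(4)$}\label{sec:so4}\noindent
By Lemma~\ref{normal},
\begin{equation}\label{Tso4}
\T=a\sum\eta_i\wedge\omega_i+b\,\eta_{123}=a\varphi+(b-a)\eta_{123}.
\end{equation}
Up to Theorem~\ref{so4} we use only this formula and the inclusion
$\h\subset\so(4)$. Put
\[
c=b+2a,\qquad\delta=b+4a .
\]

\begin{lem}\label{curv}
We have $R=R_--\frac{ac}2\sum Q_i\otimes Q_i$, where $R_-\in\Sym^2\su(2)$ and
$\Ric(R_-)|_H=\frac32a\delta$. In particular, $\su_c(2)\subset\h$ if $ac\ne0$,
and $\h\subset\su(2)$ if $ac=0$.
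\end{lem}

\begin{proof}
After a rotation in $\SO(4)$ at the given point,
\[
R=R_-+\sum(P_i\otimes Q_i+Q_i\otimes P_i)+\sum p_i\,Q_i\otimes Q_i,
\qquad P_i\in\su(2).
\]
On $E$, equation \eqref{ric2} reads $-4(p_j+p_k)=4ac$, so $p_i=-ac/2$. On $H$ it
reads
\[
\Ric(R_-)+2\sum P_i\,\omega_i+\tfrac32ac=3a(3a+b).
\]
The first term is scalar, and composition is an isomorphism
$\Lambda^2_-\otimes\Lambda^2_+\to\Sym^2_0H$. Hence $P_i=0$ and
$\Ric(R_-)=\frac32a\delta$. The last claim follows from the Ambrose--Singer
theorem.
\end{proof}

Following \cite{MS}, we modify $\nabla$ on $E$. The $\so(E)$-valued form
$A_U=U\hk\eta_{123}$ is parallel, so $\nabla-cA$ has curvature
$R(U,V)|_E-cA_{\T(U,V)}+c^2[A_U,A_V]$. The coefficient of $\eta_{jk}\in\so(E)$ in
this expression is the $2$-form
\[
ac\,(\omega_i-2\eta_{jk})-c\,(a\omega_i+b\eta_{jk})+c^2\eta_{jk}=0 .
\]
We may therefore choose the local frame $\xi_i$ parallel for $\nabla-cA$. With
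$\omega_i=(\xi_i\hk\varphi)|_H$, this gives
\begin{equation}\label{frame}
\nabla\xi_i=c\,(\eta_k\otimes\xi_j-\eta_j\otimes\xi_k),\qquad
\nabla\omega_i=c\,(\eta_k\otimes\omega_j-\eta_j\otimes\omega_k).
\end{equation}
Thus the $\xi_i$ are Killing fields, and since $2c-b=\delta$,
\begin{equation}\label{struct}
[\xi_j,\xi_k]=\delta\,\xi_i,\qquad d\eta_i+\delta\,\eta_{jk}=a\,\omega_i .
\end{equation}
So $E$ is involutive, and its leaves have constant curvature $\delta^2/4$. They
are totally geodesic, because $\nabla$ preserves $E$ and has the same geodesics
as $\nabla^g$. Let $Y^4$ be the local leaf space, and let $\nabla^Y$ be the
pull-back of its Levi-Civita connection. By \eqref{sub},
\begin{equation}\label{onH}
\nabla|_H=\nabla^Y+a\sum\eta_i\otimes\omega_i .
\end{equation}
As $[\omega_i,\omega_j]=-2\omega_k$, the second equation in \eqref{frame} is
equivalent to
\begin{equation}\label{conn}
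\nabla^Y\omega_i=\delta\,(\eta_k\otimes\omega_j-\eta_j\otimes\omega_k).
\end{equation}
Differentiating \eqref{conn}, we get the curvature of $\Lambda^2_+Y$:
\begin{equation}\label{curvY}
R^Y\omega_i=\delta\,(d\eta_k+\delta\eta_{ij})\otimes\omega_j
-\delta\,(d\eta_j+\delta\eta_{ki})\otimes\omega_k .
\end{equation}
A $4$-manifold is anti-selfdual and Einstein with constant $3\kappa$ if and only
if $\Lambda^2_+$ has the same curvature as in constant sectional curvature
$\kappa$, namely
$R^Y\omega_i=\kappa(\omega_k\otimes\omega_j-\omega_j\otimes\omega_k)$ (see
\cite[Chapter 13]{Besse}). By \eqref{struct} and \eqref{curvY}, this holds with
$\kappa=a\delta$.

Conversely, let $a,b$ be given, and let $Y$ be anti-selfdual and Einstein with
constant $3a\delta$. We define a model $M_{a,b}(Y)$ with metric
$g_Y+\sum\eta_i^2$ as follows.
\begin{itemize}
\item If $\delta\ne0$, take the $\SO(3)$-bundle of triples $(\omega_i)$ of
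selfdual complex structures with $\omega_i\omega_j=-\omega_k$, and define the
$\eta_i$ by \eqref{conn}. Then \eqref{curvY} gives \eqref{struct}.
\item If $\delta=0$, then $Y$ locally has a parallel triple $(\omega_i)$. Take
$Y\times\R^3$ with connection forms $\eta_i$ such that $d\eta_i=a\omega_i$.
\end{itemize}
Define $\nabla$ by \eqref{onH} and the first equation in \eqref{frame}. For basic
$U,V$ its torsion is
\[
\T(U,V)=a\sum\omega_i(U,V)\xi_i,\qquad\T(\xi_i,U)=a\,\omega_iU,\qquad
\T(\xi_j,\xi_k)=(2c-\delta)\xi_i=b\,\xi_i,
\]
which is \eqref{Tso4}. By \eqref{conn}, both equations in \eqref{frame} hold.
Hence $\eta_{123}$ and $\sum\eta_i\wedge\omega_i$ are parallel, and the model is
admissible. Our original manifold is locally isomorphic to this model. For
$\delta\ne0$ the isomorphism is $x\mapsto(\omega_i(x))$, by \eqref{conn}. For
$\delta=0$ this is the content of \eqref{struct} and \eqref{conn}.

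\begin{thm}\label{so4}
Let $\su_c(2)\subset\h\subset\so(4)$. Then $\T$ is given by \eqref{Tso4} with
$ac\ne0$. The leaves of $E$ are totally geodesic of constant curvature
$\delta^2/4$. The local leaf space $Y$ is anti-selfdual and Einstein with
constant $3a\delta$, and $M$ is locally isomorphic to $M_{a,b}(Y)$. Conversely,
every $M_{a,b}(Y)$ is admissible, and $\su_c(2)\subset\h\subset\so(4)$ if
$ac\ne0$.
\end{thm}

By \eqref{onH}, the connections $\nabla$ and $\nabla^Y$ agree on $\Lambda^2_-H$.
So $\h=\h_-\oplus\su_c(2)$, where $\h_-$ is the holonomy algebra and $R_-$ the
curvature of $\Lambda^2_-Y$. Suppose that $\dim\h_-\le1$, or that $\h_-=\su(2)$
and $\nabla R=0$. Then $R_-$ is a multiple of the projection onto $\h_-$, and
Lemma~\ref{curv} determines the factor. Thus $R$ is parallel and determined by
$a,b$, and $\h_-=0$ exactly if $\delta=0$. By (H), there is at most one complete,
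simply-connected manifold for given $a,b,\h_-$. The models over the spaces named
below show that there is one.

\begin{thm}\label{suc}
Let $M$ be complete and simply-connected.
\begin{enumerate}
\item Up to rescaling there is exactly one $M$ with $\h=\su_c(2)$. It is the
quaternionic Heisenberg group $M_{a,-4a}(\R^4)$.
\item The manifolds with $\h=\R\oplus\su_c(2)$ are the universal coverings of
$M_{a,b}(Y)$, where $ac\delta\ne0$ and $Y$ is the complex projective or complex
hyperbolic plane with reversed orientation.
\item The manifolds with $\h=\so(4)$ and $\nabla R=0$ are obtained in the same
way from the sphere and the real hyperbolic space.
\end{enumerate}
All these spaces are naturally reductive. Up to rescaling, the families $(2)$ and
$(3)$ depend on one parameter.
\end{thm}

\begin{NB}
The bundle used for $\delta\ne0$ is that of Konishi \cite{Kon}. For $a\ne0$ the
models are the $3$-$(\alpha,\delta)$-Sasaki manifolds of \cite{AD,ADS}, with
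parameters $a/2$ and $\delta/2$; for the Heisenberg group see \cite{AFSt}. The
nearly parallel members $b=a$ of $(2)$ and $(3)$ are $N(1,1)$ and the squashed
$7$-sphere, see \cite{FKMS}.
\end{NB}

\section{$\G_2$-manifolds with holonomy $\su(2)$}\noindent
All three $\xi_i$ in \eqref{family} are now parallel, so $m_i=\pm m$. Two of these
three numbers agree, and after a cyclic permutation $m_1=m_2$. Then $\T$ has the
form \eqref{Tu2}, and the vanishing of \eqref{ric2} on $E$ means
\[
\beta\,(b+2a)=0,\qquad(a+\beta)(b+2\beta)=0 .
\]
Either $\beta=0$ and $ab=0$, or $b=-2a$ and $\beta=\pm a$. The sign of $\beta$
changes if we replace $\varphi$ by the parallel $\G_2$-form
$\eta\wedge\F-\Sigma$. So there are three types of torsion, and we have met all
of them:
\[
b\,\eta_{123},\qquad a\,\eta\wedge\Omega_1,\qquad
a\Big(\sum\eta_i\wedge\omega_i-2\eta_{123}\Big).
\]
The first is \eqref{Tso4} with $a=0$; here $H$ and $E$ are $\nabla^g$-parallel.
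The third is \eqref{Tso4} with $c=0$ and $\delta=2a$, and the parallel fields
$\xi_i$ satisfy \eqref{struct} globally. For the second, $\xi_1$ and $\xi_2$ are
$\nabla^g$-parallel. After rescaling to $a=2$, the complementary factor is
Sasakian, and \eqref{rho} reads $\rho=8\Omega_1$. Sections \ref{sec:su3} and
\ref{sec:so4} therefore give both directions of the following theorem.

\begin{thm}\label{su2}
Let $\h=\su(2)$ and $\T\ne0$, and let $M$ be complete and simply-connected.
According to the type of $\T$, one of the following holds.
\begin{enumerate}
\item $M=Y^4\times S^3$, where $Y$ is Ricci-flat and anti-selfdual and $S^3$ is
round.
\item $M$ is homothetic to $N^5\times\R^2$, where $N^5$ is Sasakian with Ricci
eigenvalues $(6,6,6,6,4)$.
\item The $\xi_i$ generate a locally free isometric $\SU(2)$-action. Its local
orbit space $Y$ is anti-selfdual and Einstein with constant $6a^2$, and $(g,\T)$
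is locally that of $M_{a,-2a}(Y)$. If the action is free, then
$\sum\eta_i\otimes\xi_i$ is a connection on $M\to Y$ with parallel selfdual
curvature $a\sum\omega_i\otimes\xi_i$.
\end{enumerate}
Conversely, the products in $(1)$ and $(2)$ and the models in $(3)$ carry
admissible structures with $\h\subset\su(2)$.
\end{thm}

\begin{exa}
A Ricci-flat $K3$ surface has no Killing fields. Its product with $S^3$ is
therefore admissible but not homogeneous, and in particular not naturally
reductive.
\end{exa}

\section{$\G_2$-manifolds with holonomy $\so(3)$ or $\so_{ir}(3)$}\noindent
For these two algebras, equation \eqref{ric} determines the whole curvature.

\begin{lem}\label{rigid}
$R$ is a constant non-zero multiple of the projection onto $\h$. It is parallel
and determined by $\T$, and $\T\ne0$.
\end{lem}

\begin{proof}
The equivariant map $R\mapsto\Ric(R)$ does not vanish on the irreducible module
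$\Sym^2_0\h$. Otherwise all unit elements $\theta\in\h$ would have the same
square, hence the same kernel, which would be the space of $\h$-fixed vectors.
But $\theta$ also has a kernel in each summand of dimension $3$ or $7$. So the
map is injective on $\Sym^2_0\h$. Since $\Ric$ is $\h$-invariant by \eqref{ric},
the traceless part of $R$ is invariant, hence zero. The trace of \eqref{ric} then
determines the factor, which is non-zero because $\h\ne0$.
\end{proof}

Let $\h=\so(3)$, and use the notation $\xi,\eta,\F$ of Section~\ref{sec:su3}. We
have $\xi^\perp=\R^3\otimes\C$. By Schur's lemma, $B=\mathrm{Id}\otimes B_0$ on
$\xi^\perp$, where $B_0$ is a symmetric endomorphism of $\C=\R^2$. Moreover
$B\xi=m_3\xi$ with $m_3=\pm m$, and
\[
m+m_3+3\tr B_0=0 .
\]
By Lemma~\ref{rigid}, $\Ric$ is a non-zero scalar on $\xi^\perp$. So $B_0^2$ is a
scalar different from $m^2$.

If $m_3=m\ne0$, then $\tr B_0\ne0$, and $B_0$ is scalar by the Cayley--Hamilton
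theorem. Hence $\T$ is $\su(3)$-invariant, and $\T=a\,\eta\wedge\F$ by
Lemma~\ref{normal} and \eqref{eig}. By Lemma~\ref{rigid} and (H), there is at most
one complete, simply-connected $M$ up to rescaling. To exhibit it, scale the
Hermitian symmetric space $N=\SO(5)/(\SO(2)\times\SO(3))$ so that $\Ric^N=12$.
The simply-connected Stiefel manifold $\SO(5)/\SO(3)$ is a homogeneous circle
bundle over $N$, with $d\eta=2\F$ for a suitable fibre length. By
Theorem~\ref{su3} it is admissible. By \eqref{circle}, its holonomy algebra lies
in $(\R\F\oplus\so(3))\cap\su(3)=\so(3)$ and contains $R^N(\so(3))=\so(3)$.

If $m_3=-m$, then $B_0$ is traceless, so $B$ anticommutes with $\F$ on
$\xi^\perp$. Since $\xi\cdot U\cdot\Psi=\F(U)\cdot\Psi$ for $U\perp\xi$, the form
$\T$ anticommutes with $\xi$ on all of $\Delta$. This means $\xi\hk\T=0$, so
$\nabla^g\xi=0$. The factor tangent to $\xi^\perp$ has a Hermitian connection
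with skew-symmetric torsion, so it is of type
$\mathcal W_1\oplus\mathcal W_3\oplus\mathcal W_4$ (see \cite{FI}). Its Lee vector
is $\so(3)$-invariant and hence zero. Conversely, take any $m$ and any traceless
$B_0$ with $B_0^2\ne m^2$, and put $m_3=-m$. Then $B_0^2$ is scalar, so a non-zero
multiple of the projection onto $\so(3)$ solves \eqref{ric}. By Lemma~\ref{key}
and (H), these data occur.

\begin{thm}\label{so3}
Let $\h=\so(3)$, and let $M$ be complete and simply-connected. Then $M$ is
naturally reductive, and one of the following holds.
\begin{enumerate}
\item $m_3=m\ne0$. Up to rescaling, $M$ is the Stiefel manifold $\SO(5)/\SO(3)$
with the metric above, a Riemannian submersion over the Grassmannian of oriented
planes in $\R^5$.
\item $m_3=-m$. Then $M=N^6\times\R$, where $N$ is almost Hermitian of type
$\mathcal W_1\oplus\mathcal W_3$ with characteristic holonomy $\so(3)$. It is
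determined by $(m,B_0)$, and exactly the pairs with $\tr B_0=0$ and
$B_0^2\ne m^2$ occur.
\end{enumerate}
\end{thm}

Finally, let $\h=\so_{ir}(3)$. Then $\T=a\varphi$ by Remark~\ref{np}. By
Lemma~\ref{rigid} and (H), there is again at most one complete, simply-connected
$M$ up to rescaling. The isotropy representation of the simply-connected normal
homogeneous space $\SO(5)/\SO_{ir}(3)$ is $\so_{ir}(3)$. So its canonical
connection, which has parallel skew-symmetric torsion and holonomy algebra
$\so_{ir}(3)$, preserves a $\G_2$-structure. The torsion has no
$\Lambda^3_7$-component, because there is no invariant vector. This completes the
classification.

\begin{thm}\label{soir}
Up to rescaling, $\SO(5)/\SO_{ir}(3)$ is the only complete, simply-connected
admissible $\G_2$-manifold with $\h=\so_{ir}(3)$.
\end{thm}

\begin{NB}
The method also applies to the pairs $(g,\T)$ in the wider setting of \cite{MS}.
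If $\nabla\T=0$ and $\nabla\Psi=0$, then a non-zero component of $\Psi$ in an
eigenspace of $\T$ is parallel. It defines a cocalibrated structure with the same
metric and connection. If $\h$ is abelian, it lies in a Cartan subalgebra, whose
non-zero weights on $\R^7$ are $\pm x,\pm y,\pm(x+y)$. The numbers $-R(x,x)$,
$-R(y,y)$ and $-R(x+y,x+y)$ are the eigenvalues of $\Ric$ on the three weight
planes, and they determine $R$. Hence $\nabla R=0$, and $M$ is locally naturally
reductive.
\end{NB}

\begin{thebibliography}{99}
\bibitem{ACFH} I.~Agricola, S.~G.~Chiossi, Th.~Friedrich and J.~H\"oll,
\emph{Spinorial description of $\SU(3)$- and $\G_2$-manifolds},
J. Geom. Phys. 98 (2015), 535--555.
\bibitem{AD} I.~Agricola and G.~Dileo,
\emph{Generalizations of $3$-Sasakian manifolds and skew torsion},
Adv. Geom. 20 (2020), 331--374.
\bibitem{ADS} I.~Agricola, G.~Dileo and L.~Stecker,
\emph{Homogeneous non-degenerate $3$-$(\alpha,\delta)$-Sasaki manifolds and
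submersions over quaternionic K\"ahler spaces}, arXiv:2011.13434.
\bibitem{AFSt} I.~Agricola, A.~C.~Ferreira and R.~Storm,
\emph{Quaternionic Heisenberg groups as naturally reductive homogeneous spaces},
arXiv:1503.08350.
\bibitem{AFS} B.~Alexandrov, Th.~Friedrich and N.~Schoemann,
\emph{Almost Hermitian $6$-manifolds revisited},
J. Geom. Phys. 53 (2005), 1--30.
\bibitem{BM} F.~Belgun and A.~Moroianu,
\emph{Nearly K\"ahler $6$-manifolds with reduced holonomy},
Ann. Global Anal. Geom. 19 (2001), 307--319.
\bibitem{Besse} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem{Chr} I.~Chrysikos,
\emph{A new $\frac12$-Ricci type formula on the spinor bundle and applications},
arXiv:1703.04121.
\bibitem{CMS} R.~Cleyton, A.~Moroianu and U.~Semmelmann,
\emph{Metric connections with parallel skew-symmetric torsion},
Adv. Math. 378 (2021), 107519.
\bibitem{CS} R.~Cleyton and A.~Swann,
\emph{Einstein metrics via intrinsic or parallel torsion},
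Math. Z. 247 (2004), 513--528.
\bibitem{Dyn} E.~B.~Dynkin,
\emph{Semisimple subalgebras of semisimple Lie algebras},
Amer. Math. Soc. Transl. (2) 6 (1957), 111--244.
\bibitem{Fr} Th.~Friedrich,
\emph{$\G_2$-manifolds with parallel characteristic torsion},
Differential Geom. Appl. 25 (2007), 632--648; arXiv:math/0604441.
\bibitem{FI} Th.~Friedrich and S.~Ivanov,
\emph{Parallel spinors and connections with skew-symmetric torsion in string
theory}, Asian J. Math. 6 (2002), 303--335.
\bibitem{FKMS} Th.~Friedrich, I.~Kath, A.~Moroianu and U.~Semmelmann,
\emph{On nearly parallel $\G_2$-structures},
J. Geom. Phys. 23 (1997), 259--286.
\bibitem{FK} Th.~Friedrich and E.~C.~Kim,
\emph{The Einstein--Dirac equation on Riemannian spin manifolds},
J. Geom. Phys. 33 (2000), 128--172.
\bibitem{KN} S.~Kobayashi and K.~Nomizu,
\emph{Foundations of differential geometry I, II}, Interscience, 1963, 1969.
\bibitem{Kon} M.~Konishi,
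\emph{On manifolds with Sasakian $3$-structure over quaternion Kaehler
manifolds}, Kodai Math. Sem. Rep. 26 (1975), 194--200.
\bibitem{Kos} B.~Kostant,
\emph{A cubic Dirac operator and the emergence of Euler number multiplets of
representations for equal rank subgroups}, Duke Math. J. 100 (1999), 447--501.
\bibitem{MSch} A.~Moroianu and P.~Schwahn,
\emph{Submersion constructions for geometries with parallel skew torsion},
arXiv:2409.14421.
\bibitem{MS} A.~Moroianu and U.~Semmelmann,
\emph{$\G_2$-structures with parallel skew-symmetric torsion},
arXiv:2510.02899.
\bibitem{TV} F.~Tricerri and L.~Vanhecke,
\emph{Homogeneous structures on Riemannian manifolds},
London Math. Soc. Lecture Note Ser. 83, Cambridge University Press, 1983.
\end{thebibliography}

\end{document}
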